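\documentclass[12pt]{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\dk}{\mathbb{D}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\fa}{\mathcal{F}}
\newcommand{\ma}{\mathcal{M}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\begin{center}
{\LARGE\bf A note on Cauchy's estimate and the\\[4pt]
Grahl--Nevo normality criterion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\smallskip

Grahl and Nevo proved that a uniform positive lower bound for the
spherical derivatives forces a family of meromorphic functions to be
normal. We obtain their theorem from a single application of Cauchy's
coefficient estimate to the function $(f-f(a))^2/f'$. The same
computation gives a mean value inequality for $1/f^\#$, which implies
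their bound $\inf_{\dk}f^\#\le\frac12$ and their minimum principle.

\medskip
{\it 2020 Mathematics Subject Classification: 30D45, 30A10}

\section{Introduction and statement of results}

The spherical derivative of a meromorphic function $f$ is the
continuous function
$$f^\#:=\frac{|f'|}{1+|f|^2},$$
its values at the poles being defined as limits. Marty's theorem
\cite[p.~75]{schiff} says that the normal families of meromorphic
functions on a plane domain are exactly those whose spherical
derivatives are locally uniformly bounded from above. Grahl and Nevo
discovered that a bound from below is sufficient as well.

Throughout, $\dk$ is the open unit disk, $B_r(a)$ is the closed disk of
radius $r$ about $a$, $\ma(D)$ is the set of meromorphic functions on a
domain $D\subseteq\co$, and $P_f$ is the set of poles of $f$.

\begin{thm}[{\cite[Theorem~1]{gn}}]\label{main}
For every $\varepsilon>0$, the family
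$$\fa:=\left\{f\in\ma(\dk)\;:\; f^\#\ge\varepsilon
\text{ throughout } \dk\right\}$$
is normal in $\dk$.
\end{thm}

The purpose of this note is to prove Theorem~\ref{main} in a few lines.
The idea is that $(f-f(a))^2/f'$ is bounded by hypothesis and has
$f'(a)$ as a Taylor coefficient. Apart from Marty's theorem, we need
only the Cauchy--Schwarz inequality in $\co^2$, Riemann's theorem on
removable singularities and Cauchy's estimate. The complete proof is in
Section~\ref{sec:main}.

Several other proofs are known. The original one rests on the
Zalcman--Pang rescaling lemma. Liu, Nevo and Pang \cite{lnp} simplified
it and extended the theorem to the condition
$|f'|/(1+|f|^\alpha)>\varepsilon$ with $\alpha>1$. The shortest proofs
we know of are the following.

\begin{itemize}
\item Steinmetz \cite{steinmetz} notes that the Schwarzian derivative
$S_f$ of $f\in\fa$ is analytic, and represents $f$ as a quotient
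$w_1/w_2$ of solutions of $w''+\frac12S_fw=0$ with Wronskian $1$. Then
$1/f^\#=|w_1|^2+|w_2|^2$, so the solutions are bounded. Estimating their
derivatives, he arrives at
$f^\#(z)\le\varepsilon^{-1}(1-|z|^2)^{-2}$, and Marty's theorem applies.

\item Fournier, Kraus and Roth \cite[Section~2]{fkr} normalize $f$ by a
rigid motion of the sphere, use Liouville's equation to show that an
auxiliary function is superharmonic, and apply the minimum principle.
This gives an upper bound for $f^\#$ which is sharp at the origin, and
again Marty's theorem applies. In \cite[Remark~4.3]{fkr} they give a
second argument, which passes from the normality of the derivatives to
that of the functions by means of \cite[Lemma~8]{gn}.
\end{itemize}

Our argument is closest to that of Steinmetz, to whom the plan of
turning the lower bound into an explicit upper bound is due. If
$f(a)=0$, our auxiliary function equals $-w_1^2$ in his notation, and
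his third remark in \cite{steinmetz} applies the Schwarz--Pick lemma to
$w_1$. What we add is the observation that this square is all one needs,
and that it can be written down and estimated directly in terms of $f$.
The Schwarzian derivative, the differential equation, the quotient
representation, the Wronskian and the normalization by a rigid motion
then all drop out. The inequality $|f^2/f'|\le1/\varepsilon$ itself
already occurs in \cite[Section~2]{gn}, where it serves to estimate $f$
in terms of $f'$.

If the Cauchy--Schwarz inequality is replaced by Lagrange's identity,
the proof yields the following refinement. It is not needed for
Theorem~\ref{main}.

\begin{thm}\label{mean}
Let $f\in\ma(D)$, and suppose that $f^\#$ has no zeros. If
$B_r(a)\subseteq D$, then
\begin{equation}\label{eq:mean}
\frac{1}{f^\#(a)}+r^2f^\#(a)\le
\frac{1}{2\pi}\int_0^{2\pi}\frac{dt}{f^\#(a+re^{it})}.
\end{equation}
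\end{thm}

Equality holds for $f(z)=\eta(z-a)$ with any $\eta\ne0$. With the
maximum over the circle in place of the mean, \eqref{eq:mean} is a
reformulation of the inequalities in \cite[Theorem~1.1]{fkr}. Two further
results of Grahl and Nevo are quick consequences.

\begin{corollary}[{\cite[Theorem~3 and Proposition~4]{gn}}]\label{cor}
Let $f\in\ma(\dk)$.
\begin{itemize}
\item[\rm(a)] We have $\inf_{\dk}f^\#\le\frac12$, and the rigid motions
of the Riemann sphere are precisely the extremal functions.
\item[\rm(b)] The function $f^\#$ has no positive local minimum.
\end{itemize}
\end{corollary}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $f\in\fa$ and $a\in\dk\setminus P_f$. Since $f'$ has no zeros, the
function
\begin{equation}\label{eq:h}
h(z):=\frac{(f(z)-f(a))^2}{f'(z)}=f'(a)\,(z-a)^2+O\bigl((z-a)^3\bigr)
\end{equation}
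is analytic in $\dk\setminus P_f$. There, by the Cauchy--Schwarz
inequality,
$$|h(z)|\le\frac{(1+|f(z)|^2)\,(1+|f(a)|^2)}{|f'(z)|}
\le\frac{1+|f(a)|^2}{\varepsilon}.$$
So the singularities of $h$ at the poles of $f$ are removable, and this
bound holds in all of $\dk$. Cauchy's estimate for the coefficient of
$(z-a)^2$ in the disk $|z-a|<1-|a|$ gives
$$|f'(a)|\le\frac{1+|f(a)|^2}{\varepsilon\,(1-|a|)^2},
\qquad\text{that is,}\qquad
f^\#(a)\le\frac{1}{\varepsilon\,(1-|a|)^2}.$$
By continuity, the last inequality also holds for $a\in P_f$. Hence
$\fa$ is normal by Marty's theorem.
\end{proof}

\section{Proof of Theorem \ref{mean} and Corollary \ref{cor}}

In this section $M_r(u)$ denotes the mean value of $|u|$ over the circle
$|z-a|=r$.

\begin{proof}[\bf Proof of Theorem \ref{mean}]
Both sides of \eqref{eq:mean} depend continuously on $a$, so we may
assume that $b:=f(a)$ is finite. Define $h$ by \eqref{eq:h} and put
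$k:=(1+\overline{b}f)^2/f'$. Lagrange's identity
$|w-b|^2+|1+\overline{b}w|^2=(1+|b|^2)(1+|w|^2)$ shows that
\begin{equation}\label{eq:sum}
|h|+|k|=\frac{1+|b|^2}{f^\#}
\end{equation}
in $D\setminus P_f$. The right-hand side is finite and continuous in
$D$. Thus $h$ and $k$ extend analytically to $D$, and \eqref{eq:sum}
holds there. By Cauchy's formula,
\begin{equation}\label{eq:lower}
M_r(h)\ge r^2|f'(a)|=(1+|b|^2)\,r^2f^\#(a),\qquad
M_r(k)\ge|k(a)|=\frac{1+|b|^2}{f^\#(a)}.
\end{equation}
Adding these inequalities and using \eqref{eq:sum}, we obtain
\eqref{eq:mean}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
(a) We may assume that $c:=\inf_{\dk}f^\#$ is positive. Taking $a=0$ and
letting $r\to1$ in \eqref{eq:mean}, we get
$$2\le\frac{1}{f^\#(0)}+f^\#(0)\le\frac1c,$$
so $c\le\frac12$. A rigid motion has spherical derivative
$1/(1+|z|^2)$ and is therefore extremal.

Conversely, let $c=\frac12$. Then $f^\#(0)=1$. Composing $f$ on the left
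with a rigid motion does not change $f^\#$, so we may assume that
$f(0)=0$ and $f'(0)=1$. For $a=b=0$ we have $k=1/f'$, and
\eqref{eq:sum} and \eqref{eq:lower} give $M_r(k)\le2-r^2$. As $M_r(k)$
is non-decreasing in $r$, it follows that $M_r(k)\le1$ for $0<r<1$. On
the other hand, $\operatorname{Re}k$ has mean value $k(0)=1$ on each
circle $|z|=r$. Hence $|k|=\operatorname{Re}k$ in $\dk$. So $k$ is
real-valued, which forces $k\equiv1$ and $f(z)=z$.

(b) Suppose that $f^\#\ge f^\#(a)>0$ in an open disk $D$ about $a$. For
small $r>0$, the right-hand side of \eqref{eq:mean} is then at most
$1/f^\#(a)$. This gives $r^2f^\#(a)\le0$, a contradiction.
\end{proof}

\end{document}
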